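\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\oN}{\overline{\mathbb N}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Short proofs for letterplace ideals]
{Short proofs for generalized letterplace and determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad showed that the principal letterplace ideals of a chain are
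initial ideals of determinantal ideals of staircase matrices. We prove this
by one substitution based on Cramer's rule, which also shows that the
determinantal ideals are prime. We also give a common short proof of his two
theorems on regular sequences for letterplace and co-letterplace ideals. It
does not require the map identifying the variables to be isotone.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a finite poset and $\Hom(P,\NN)$ the poset of isotone maps from
$P$ to the natural numbers. In \cite{Fl} G.~Fl{\o}ystad attaches to each
poset ideal $\cJ$ of $\Hom(P,\NN)$ a letterplace ideal $L(\cJ,P)$ and a
co-letterplace ideal $L(P,\cJ)$, extending constructions of \cite{EHM} and
\cite{FGH}. His main theorem on determinantal ideals,
\cite[Theorem 5.6]{Fl}, realizes certain letterplace ideals as initial
ideals. Its Cohen--Macaulay statement rests on the first of his two theorems
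on regular sequences, \cite[Theorems 2.1 and 2.2]{Fl}. We prove all three
theorems from the definitions, using only textbook facts on regular sequences
and initial ideals.

\medskip
\noindent{\bf Determinantal ideals.}
A weakly increasing sequence $\ell$ gives a matrix of variables with a
staircase of zeros, and an ideal $I(\ell)$ generated by the maximal minors of
a nested family of submatrices. In \cite{Fl} its initial ideal is found by
starting from the known case of a generic matrix \cite{Stu}, inserting the
zeros one at a time, and comparing Hilbert functions along two exact
sequences. We argue directly. Given a monomial $u$ outside the expected
initial ideal, we choose some columns greedily and solve for one entry in each
remaining column. This substitution kills $I(\ell)$, fixes $u$, and increases
no monomial. So $u$ is not an initial monomial of $I(\ell)$. No induction on
$\ell$, Hilbert function or $S$-pair is needed, and the generic case is proved
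along with the others.

\medskip
\noindent{\bf Regular sequences.}
In \cite[Section 7]{Fl}, as in \cite{FGH}, variables are identified one pair
at a time, and the two kinds of ideals need separate arguments. We label each
monomial by an isotone map, again chosen greedily. The labels filter either
quotient ring by polynomial rings, where regularity of linear forms is just
linear independence. The closest earlier argument is that of K.~Yanagawa
\cite{Ya}, who in effect treats $L(\cJ,P)$ for a chain $P$ by a prime
filtration, see Remark \ref{rem:filt}.

\medskip
Section \ref{sec:defi} has the definitions and one lemma on isotone maps.
Section \ref{sec:reg} states the result on regular sequences, and Section
\ref{sec:princ} applies it to principal letterplace ideals. The determinantal
theorem is proved in Section \ref{sec:det}. Section \ref{sec:proof}, which
uses no result except Lemma \ref{lem:greedy}, proves the statement of Section
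\ref{sec:reg}.

\section{Isotone maps and their ideals} \label{sec:defi}

We recall the notions of \cite{Fl}. It is convenient to allow isotone maps
the value $\infty$.

\subsection{Graphs and ascents}
Let $\NN=\{0,1,2,\ldots\}$ and $\oN=\NN\cup\{\infty\}$. Isotone (order
preserving) maps $P\to\oN$ are compared pointwise. For such a map $\psi$ put
$\psi_-(p)=\max\{\psi(q)\mid q<p\}$, where $\max\emptyset=0$. The {\it graph}
and the {\it ascent} of $\psi$ are the disjoint sets
\begin{align*}
\Gamma\psi&=\{(p,i)\in P\times\NN\mid i=\psi(p)\},\\
\Lambda\psi&=\{(p,i)\in P\times\NN\mid \psi_-(p)\le i<\psi(p)\}.
\end{align*}

\begin{lemma} \label{lem:greedy}
For each $T\subseteq P\times\NN$ there is a unique isotone map
$\psi_T:P\to\oN$ with
\[ \Gamma\psi_T\subseteq T,\qquad \Lambda\psi_T\cap T=\emptyset. \]
It is the smallest isotone map with graph contained in $T$, and the largest
with ascent disjoint from $T$. In particular $T\subseteq T'$ implies
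$\psi_T\ge\psi_{T'}$.
\end{lemma}

\begin{proof}
The two conditions on a map $\psi$ say that $\psi(p)$ is the least
$i\ge\psi_-(p)$ with $(p,i)\in T$, or $\infty$ if there is none. Working
upwards in $P$, this recursion has a unique solution, and it is isotone.

It remains to show that $\Gamma\alpha\subseteq T$ and
$\Lambda\beta\cap T=\emptyset$ imply $\beta\le\alpha$. Otherwise take $p$
minimal with $\alpha(p)<\beta(p)$. For $q<p$ we have
$\beta(q)\le\alpha(q)\le\alpha(p)$. So $(p,\alpha(p))$ lies in both
$\Gamma\alpha$ and $\Lambda\beta$, a contradiction.
\end{proof}

\begin{remark}
This is essentially \cite[Lemmas 5.7 and 5.8]{FGH}, used there and in
\cite{Fl} to prove Alexander duality. The duality between graphs and ascents
is developed further, with infinite values allowed, in \cite{FlPro}.
\end{remark}

\subsection{The two ideals}
Let $\cJ\subseteq\Hom(P,\NN)$ be a poset ideal, that is, a subset closed under
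passing to smaller maps. A {\it marker} for $\cJ$ is an isotone map
$\alpha:I\to\NN$ on a poset ideal $I\subseteq P$, all of whose isotone
extensions $P\to\NN$ belong to $\cJ$. We regard $\alpha$ as an isotone map
$P\to\oN$ with value $\infty$ outside $I$. Any isotone $\beta:P\to\NN$ with
$\beta\le\alpha$ lies below the extension of $\alpha_{|I}$ by a large
constant. So $\alpha$ is a marker iff all such $\beta$ are in $\cJ$. Hence
{\it an isotone map below a marker is a marker}.

Let $\kr$ be a field. We write $\kr[x_S]$ for the polynomial ring with
variables indexed by a set $S$, and $m_F=\prod_{s\in F}x_s$ for finite
$F\subseteq S$.

\begin{definition}
The {\it letterplace} and {\it co-letterplace} ideals of $\cJ$ in
$\kr[x_{P\times\NN}]$ are
\begin{align*}
L(\cJ,P)&=(m_{\Lambda\psi}\mid \psi\in\Hom(P,\NN)\setminus\cJ),\\
L(P,\cJ)&=(m_{\Gamma\alpha}\mid \alpha\text{ is a marker for }\cJ).
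\end{align*}
\end{definition}

For a finite set $S\subseteq P\times\NN$ we use the same symbols for the
intersections of these ideals with $\kr[x_S]$. If $S$ indexes all variables
occurring in the minimal generators, as is assumed in \cite{Fl}, the minimal
generators do not change.

\section{Regular sequences of variable differences} \label{sec:reg}

Let $S\subseteq P\times\NN$ be finite and $\phi:S\to R$ a map of sets. It has
{\it right strict chain fibers} if any two distinct elements of a fiber can be
named $(p,i)$ and $(q,j)$ so that
\begin{equation} \label{eq:right}
p\ge q\quad\text{and}\quad i<j.
\end{equation}
It has {\it left strict chain fibers} if they can be named so that
\begin{equation} \label{eq:left}
p>q\quad\text{and}\quad i\le j.
\end{equation}
Let $B$ be any basis, in any order, of the space of linear forms in $\kr[x_S]$
killed by $x_s\mapsto x_{\phi(s)}$. For instance $B$ may consist of
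differences of variables.

\begin{theorem} \label{thm:reg}
Let $\cJ$ be a poset ideal in $\Hom(P,\NN)$.
\begin{itemize}
\item[a.] If $\phi$ has right strict chain fibers, $B$ is a regular sequence
on $\kr[x_S]/L(\cJ,P)$.
\item[b.] If $\phi$ has left strict chain fibers, $B$ is a regular sequence on
$\kr[x_S]/L(P,\cJ)$.
\end{itemize}
\end{theorem}

Here every sequence counts as regular on the zero ring. The proof is in
Section \ref{sec:proof}. Theorems 2.1 and 2.2 of \cite{Fl} are the cases where
$R$ is a poset, $\phi$ is isotone, and $S$ indexes all variables of the
minimal generators.

\begin{example}
Let $P=\{1<2\}$ and $S=P\times\{0,1,2\}$. Let $\phi$ identify $(1,1)$ with
$(2,1)$, and $(1,2)$ with $(2,0)$. Then part b applies. No partial order on
$R$ makes $\phi$ isotone, since $(1,1)<(1,2)$ and $(2,0)<(2,1)$.
\end{example}

\section{Principal letterplace ideals of a chain} \label{sec:princ}

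Let $[m]=\{1<\cdots<m\}$ and let $\alpha:[m]\to\NN$ be isotone. The
{\it principal} letterplace ideal $L(\alpha,[m])$ is the letterplace ideal of
$\{\psi\mid\psi\le\alpha\}$. For $m=0$ it is zero. The following is contained
in \cite[Section 4]{Fl}, and we include a proof.

\begin{proposition} \label{pro:princ}
The ideal $L(\alpha,[m])$ is generated by the monomials
\[ x_{p_1,0}\,x_{p_2,1}\cdots x_{p_c,c-1},\qquad
1\le p_1\le\cdots\le p_c\le m, \]
such that $c$ is the first index $j$ with $\alpha(p_j)<j$. It is
Cohen--Macaulay of codimension $m$.
\end{proposition}

\begin{proof}
Finite sequences $p_1\le\cdots\le p_n$ in $[m]$ correspond bijectively to
isotone maps $\psi:[m]\to\NN$, by $\psi(p)=|\{j\mid p_j\le p\}|$. The ascent
of $\psi$ consists of the pairs $(p_j,j-1)$. Since $\psi(p)\ge j$ iff
$p\ge p_j$, we have $\psi\le\alpha$ iff $\alpha(p_j)\ge j$ for all $j$.
Cutting a sequence off at the first index where this fails gives the
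generators.

Their variables are indexed by $S=\{(p,j)\mid j\le\alpha(p)\}$. The projection
$S\to[m]$ has right strict chain fibers, so Theorem \ref{thm:reg}a gives a
regular sequence of $|S|-m$ linear forms on $\kr[x_S]/L(\alpha,[m])$. Dividing
out by it gives a quotient of $\kr[x_1,\ldots,x_m]$. The constant sequences
show that $x_p^{\alpha(p)+1}=0$ there for every $p$, so this quotient is
artinian. Hence $\kr[x_S]/L(\alpha,[m])$ is Cohen--Macaulay of dimension
$|S|-m$.
\end{proof}

\section{Initial ideals of determinantal ideals} \label{sec:det}

\subsection{The ideals}
Let $b\ge1$ and consider a sequence of integers
\[ \ell:\quad 0=\ell_0\le\ell_1\le\cdots\le\ell_b. \]
The matrix $M(\ell)$ has rows $0,\ldots,b-1$ and columns $1,\ldots,\ell_b$.
Its entry $y_{q,j}$ in column $q$ and row $j$ is a variable if $q>\ell_j$, and
is zero otherwise. Let $\kr[Y]$ be the polynomial ring in these variables.
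The ideal $I(\ell)$ is generated, for $c=1,\ldots,b$, by the $c$-minors of the
submatrix with rows $0,\ldots,c-1$ and columns $1,\ldots,\ell_c$.

Define the weakly increasing sequence $i$ by
\[ i_0=0,\qquad i_j=\max\{\ell_k-k+1\mid 1\le k\le j\}
\quad\text{for } 1\le j\le b. \]
Put $m=i_b$ and define $\alpha:[m]\to\NN$ by $\alpha(p)=j$ for
$i_j<p\le i_{j+1}$. Let $L^Y(i)\subseteq\kr[Y]$ be the ideal obtained from
$L(\alpha,[m])$ by renaming $x_{p,j}$ as $y_{p+j,j}$. Lemma \ref{lem:gens}
will confirm that these entries are variables.

A term order on $\kr[Y]$ is {\it diagonal} if the following holds for each
square submatrix, with rows and columns in increasing order: when its diagonal
entries are all variables, their product is the initial monomial of its
determinant. An example is the lexicographic order with the variables listed
row by row.

\begin{example} \label{ex:run}
Let $\ell=(0,0,2,4)$, so $i=(0,0,1,2)$. With row $0$ at the bottom,
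\[ M(\ell)=\begin{bmatrix}
0&0&y_{32}&y_{42}\\
y_{11}&y_{21}&y_{31}&y_{41}\\
y_{10}&y_{20}&y_{30}&y_{40}
\end{bmatrix}. \]
The ideal $I(\ell)$ is generated by $y_{10}y_{21}-y_{20}y_{11}$ and the
$3$-minors, and
\[ L^Y(i)=(y_{10}y_{21},\ y_{10}y_{31}y_{42},\ y_{20}y_{31}y_{42}). \]
\end{example}

\subsection{The main theorem}

\begin{theorem} \label{thm:det}
For every diagonal term order, $\ini(I(\ell))=L^Y(i)$. The ideal $I(\ell)$ is
prime and Cohen--Macaulay, of codimension
\[ i_b=\max\{\ell_d-d+1\mid 1\le d\le b\}. \]
\end{theorem}

\begin{remark}
Apart from primeness this is \cite[Theorem 5.6]{Fl}, where the sequence starts
at an arbitrary $\ell_a$. To pass to our indexing, subtract $a$ from the row
indices, $\ell_a$ from the column indices of the $y$'s, and $\ell_a-a$ from
the first indices of the $x$'s. In \cite{Fl} the sequence $i$ is reached
through a terrace sequence $\ell'$, which equals $\ell_k$ where $\ell_k-k+1$
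attains a new maximum and is constant in between. This gives the running
maxima above. The further expression $\ell'_b-\ell'_a-(b-a)+1$ given there for
the codimension agrees with ours when $\ell'_b>\ell'_{b-1}$. It can fail
otherwise: for $\ell=\ell'=(0,1,1)$ it is $0$, while $I(\ell)=(y_{1,0})$.
\end{remark}

The proof uses two lemmata. The first is a change of indices.

\begin{lemma} \label{lem:gens}
The ideal $L^Y(i)$ is generated by the monomials
\[ y_{q_1,0}\,y_{q_2,1}\cdots y_{q_c,c-1},\qquad 1\le q_1<\cdots<q_c, \]
such that $c\le b$ is the first index $j$ with $q_j\le\ell_j$. Hence
$L^Y(i)\subseteq\ini(I(\ell))$.
\end{lemma}

\begin{proof}
Put $q_j=p_j+j-1$ in Proposition \ref{pro:princ}. The condition
$\alpha(p_j)<j$ means $p_j\le i_j$, and it holds for $j=b$ at the latest. If
$q_j\le\ell_j$, then $p_j\le i_j$. Conversely if $p_j\le i_j$, then
$p_k\le p_j\le\ell_k-k+1$ for some $k\le j$, and so $q_k\le\ell_k$. Thus the
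two conditions first hold at the same index $c$. The bound $p_c\le m$ is then
automatic.

All the factors are variables, since $q_1>\ell_0$ and $q_{j+1}>q_j>\ell_j$ for
$1\le j<c$. As $q_c\le\ell_c$, they form the diagonal of one of the $c$-minors
generating $I(\ell)$.
\end{proof}

Let $K$ be the fraction field of $\kr[Y]$. Extend the term order to Laurent
monomials by clearing denominators, and put $\ini(g/h)=\ini(g)/\ini(h)$. Let
$\ini(0)=0$ be smaller than all Laurent monomials. Then $\ini$ is
multiplicative on $K$, and $\ini(g+h)\le\max\{\ini(g),\ini(h)\}$, with
equality if $\ini(g)\ne\ini(h)$.

\begin{lemma} \label{lem:subst}
Let $u$ be a monomial not in $L^Y(i)$. There is a $\kr$-algebra homomorphism
$\sigma:\kr[Y]\to K$ such that:
\begin{itemize}
\item[a.] $\sigma(u)=u$, and $\ini(\sigma(y))\le y$ for every variable $y$.
\item[b.] Row $0$ of $\sigma(M(\ell))$ is a $K$-linear combination of the
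other rows.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q_0=0$. Given $q_j$, let $q_{j+1}$ be the least $q>q_j$ such that
$y_{q,j}$ is a variable dividing $u$, and stop when there is none. Let $q_r$
be the last term. Since $u\notin L^Y(i)$, Lemma \ref{lem:gens} gives
\begin{equation} \label{eq:big}
q_j>\ell_j\quad\text{for }1\le j\le r.
\end{equation}
In particular $r<b$. Put $q_{r+1}=\infty$. Each column $q$ other than
$q_1,\ldots,q_r$ satisfies $q_j<q<q_{j+1}$ for a unique $j$ with
$0\le j\le r$. Call $y_{q,j}$ the {\it pivot} of this column. It is a variable
since $q>q_j\ge\ell_j$, and by construction it does not divide $u$.

For any column $q$, take the determinant with rows $0,\ldots,r$ and columns
$q,q_1,\ldots,q_r$, and expand it along its first column:
\[ D_q=d_0\,y_{q,0}+d_1\,y_{q,1}+\cdots+d_r\,y_{q,r}. \]
The cofactors $d_j$ do not depend on $q$ (if $r=0$, then $d_0=1$). By
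\eqref{eq:big} their diagonal entries are variables. So they are nonzero, with
\[ \ini(d_j)=y_{q_1,0}\cdots y_{q_j,j-1}\cdot
y_{q_{j+1},j+1}\cdots y_{q_r,r}. \]
Let $\sigma$ fix all variables except the pivots, and for each pivot put
\[ \sigma(y_{q,j})=-\frac1{d_j}\sum_{k\ne j}d_k\,y_{q,k}. \]

a. No pivot divides $u$, so $\sigma(u)=u$. Let $y_{q,j}$ be a pivot. When the
columns of $D_q$ are put in increasing order, its diagonal product is
$y_{q,j}\ini(d_j)$. The sum $\sum_{k\ne j}d_ky_{q,k}$ consists of the terms of
$D_q$ not involving $y_{q,j}$, and these are smaller than the diagonal
product. Hence $\ini(\sigma(y_{q,j}))<y_{q,j}$.

b. We have $\sum_{k=0}^r d_k\,\sigma(y_{q,k})=0$ for every column $q$. For a
column with a pivot this is the definition of $\sigma$. For the other columns
the sum is $D_q$, which has a repeated column. Since $d_0\ne0$, the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
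Let $\fp$ be the kernel of the homomorphism
$\kr[Y]\to\kr[Y][t_1,\ldots,t_{b-1}]$ which fixes the variables outside row
$0$ and sends
\[ y_{q,0}\mapsto t_1y_{q,1}+\cdots+t_{b-1}y_{q,b-1}. \]
This is a prime ideal. The columns $1,\ldots,\ell_c$ vanish in the rows
$\ge c$. So in these columns row $0$ becomes a combination of rows
$1,\ldots,c-1$, and therefore $I(\ell)\subseteq\fp$.

Let $0\ne f\in\fp$ and suppose $u=\ini(f)$ is not in $L^Y(i)$. Take $\sigma$
from Lemma \ref{lem:subst}. By part b it factors through the homomorphism
above, so $\sigma(f)=0$. By part a we have $\sigma(u)=u$, while
$\ini(\sigma(v))\le v<u$ for every other monomial $v$ of $f$. So
$\ini(\sigma(f))=u$, a contradiction. With Lemma \ref{lem:gens} this gives
\[ L^Y(i)\subseteq\ini(I(\ell))\subseteq\ini(\fp)\subseteq L^Y(i). \]
Thus $\ini(I(\ell))=L^Y(i)$. Nested ideals with the same initial ideal are
equal, so $I(\ell)=\fp$.

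Finally, a graded ideal has the same codimension as its initial ideal, and is
Cohen--Macaulay if the initial ideal is \cite[Section 3.3]{HH}. So Proposition
\ref{pro:princ} completes the proof.
\end{proof}

\begin{example}
In Example \ref{ex:run} take $u=y_{20}y_{31}$. Then $q_1=2$ and $q_2=3$, the
pivots are $y_{10}$ and $y_{42}$, and
\[ \sigma(y_{10})=\frac{y_{20}y_{11}}{y_{21}},\qquad
\sigma(y_{42})=y_{32}\,
\frac{y_{20}y_{41}-y_{40}y_{21}}{y_{20}y_{31}-y_{30}y_{21}}. \]
\end{example}

\begin{remark}
For maximal minors of a generic matrix there are other short proofs of the
Gr\"obner basis property, see \cite{GMN} and \cite{CDG}. Initial terms are
combined with a generic point of a determinantal ring in \cite{BRW}. The idea
behind Lemma \ref{lem:subst}, that a point over a valued field excludes
monomials from an initial ideal, is familiar from tropical geometry \cite{MS}.

The zeros of $M(\ell)$ and the minors in $I(\ell)$ can both be read as rank
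conditions on submatrices in one corner of a generic matrix. So Theorem
\ref{thm:det} also belongs to the theory of matrix Schubert varieties of
W.~Fulton \cite{Fu} and A.~Knutson and E.~Miller \cite{KM}, and we do not
claim the primeness as new. That theory is not used here.
\end{remark}

\section{Proof of the theorem on regular sequences} \label{sec:proof}

Let $A=\kr[x_S]$. For $V\subseteq P\times\NN$ denote by $A_V$ the polynomial
ring $A/(x_s\mid s\in S\cap V)$.

\begin{proposition} \label{pro:filt}
Let $\cJ$ be a poset ideal in $\Hom(P,\NN)$.
\begin{itemize}
\item[a.] The $A$-module $A/L(\cJ,P)$ has a finite filtration with factors of
the form $A_{\Gamma\psi}$.
\item[b.] The $A$-module $A/L(P,\cJ)$ has a finite filtration with factors of
the form $A_{\Lambda\psi}$.
\end{itemize}
Here the $\psi$ are isotone maps $P\to\oN$, and degree shifts are ignored.
\end{proposition}

\begin{proof}
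Let $L$ be the ideal in question. For a monomial $u\in A$ let $U\subseteq S$
index the variables dividing $u$, and let $U^c$ be its complement in
$P\times\NN$. Define the {\it label} of $u$, and sets $F_\psi$ and $V_\psi$,
by the following table.
\[ \begin{array}{c|ccc}
 &\text{label of }u&F_\psi&V_\psi\\ \hline
\text{case a}&\psi_{U^c}&\Lambda\psi&\Gamma\psi\\
\text{case b}&\psi_U&\Gamma\psi&\Lambda\psi
\end{array} \]
Lemma \ref{lem:greedy} gives three facts.

\smallskip
\noindent 1. The monomial $u$ has label $\psi$ iff $F_\psi\subseteq U$ and
$V_\psi\cap U=\emptyset$.

\smallskip
\noindent 2. Passing to a multiple of $u$ weakly increases the label in case
a, and weakly decreases it in case b.

\smallskip
\noindent 3. The label determines whether $u\in L$. In case a it is the
largest isotone map with ascent in $U$, and its values are finite since $U$ is
finite. So $u\in L$ iff the label is not in $\cJ$. In case b it is the
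smallest isotone map with graph in $U$. So $u\in L$ iff the label is a marker.

\smallskip
As $S$ is finite, there are finitely many labels. List those of the monomials
outside $L$ as $\psi_1,\ldots,\psi_n$, with larger maps first in case a and
smaller maps first in case b. Let $L_k$ be the linear span of $L$ and the
monomials with labels $\psi_1,\ldots,\psi_k$. By fact 2 we get a chain of
ideals
\[ L=L_0\subseteq L_1\subseteq\cdots\subseteq L_n=A. \]
Write $F=F_{\psi_k}$ and $V=V_{\psi_k}$. By facts 1 and 3, the monomials in
$L_k$ but not in $L_{k-1}$ are exactly the $m_F\cdot v$, where the monomial
$v$ has no variable indexed by $V$. So multiplication by $m_F$ gives an
isomorphism $A_V\cong L_k/L_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
If $(p,i),(q,j)\in\Gamma\psi$ and $p\ge q$, then $i\ge j$, which excludes
\eqref{eq:right}. If $(p,i),(q,j)\in\Lambda\psi$ and $p>q$, then
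$i\ge\psi(q)>j$, which excludes \eqref{eq:left}. So in both cases $\phi$ is
injective on $S\cap V$, for each factor $A_V$ of the filtration in Proposition
\ref{pro:filt}. The span of the $x_s$ with $s\in S\cap V$ therefore meets the
span of $B$ only in zero. Hence $B$ remains linearly independent in the
polynomial ring $A_V$, and is a regular sequence on it.

Now let $0\to M'\to M\to M''\to0$ be exact, and $z$ a non-zero divisor on $M'$
and $M''$. By the snake lemma $z$ is a non-zero divisor on $M$, and the
sequence stays exact modulo $z$. Repeating this, $B$ is regular on a graded
module $M$ if it is regular on $M'$ and $M''$. Induction along the filtration
finishes the proof.
\end{proof}

\begin{remark} \label{rem:filt}
Proposition \ref{pro:filt}a has several precursors. For a chain $P$, Yanagawa
\cite[Section 3]{Ya} constructs such a filtration, and deduces the regularity
of variable differences by way of the sequentially Cohen--Macaulay property.
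Prime filtrations of standard polarizations, the case of an antichain, are
studied by A.~Soleyman Jahan \cite{SJ}. For finite $\cJ$ the filtration is
Alexander dual to the linear quotients of $L(P,\cJ)$, see
\cite[Section 5]{FGH} and \cite[Section 3]{LW}.

Co-letterplace ideals need not be sequentially Cohen--Macaulay: the ideal
$(x_{1,0},x_{1,1})\cap(x_{2,0},x_{2,1})$ is an example. Our argument covers
them because it does not need the primes of the filtration to be associated
primes of $A/L$.
\end{remark}

\end{document}
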